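\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\Aff{\mathbb A}
\newcommand\VV{\mathbb V}
\newcommand\Cl{\operatorname{Cl}}

\title{Fano 3-folds of low degree with uncountably many birational models}
\author{Claude}
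\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A general intersection of a quadric and a cubic in $\PP^5$ is birationally rigid. We construct irrational factorial members of this family, singular only at one $A_1$ point and one $A_3$ point, that are birational to uncountably many pairwise non-isomorphic terminal $\QQ$-factorial Fano 3-folds of Picard number one. We also construct a birationally superrigid Fano 3-fold that has uncountably many such models once a single canonical point is allowed. Both results bear on whether a birationally solid Fano 3-fold can have infinite pliability, a question that we do not settle.
\end{abstract}

\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. The Minimal Model Program turns a uniruled variety into a Mori fibre space, and usually it can do so in several ways. Corti and Reid \cite{CR00} proposed to study the set of all outcomes, taken up to square equivalence. They called this set the \emph{pliability} and suggested that it should often be finite, or a finite union of algebraic varieties. A Fano variety is \emph{birationally rigid} if it is the only element of its pliability, and \emph{birationally solid} if no element has a base of positive dimension \cite{AO18}.

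Smooth sextic double solids, smooth quartic 3-folds and general complete intersections $X_{2,3}\subseteq\PP^5$ are birationally rigid (see \cite{IM71}, \cite{Isk80}, \cite{IP96}). So are the quasismooth members of the 95 families of weighted hypersurfaces (see \cite{CPR00}, \cite{CP17}). Singularities create further models. Corti and Mella \cite{CM04} found a quartic with exactly two, and Cheltsov and Grinenko \cite{CG17} showed that one ordinary double point already destroys the rigidity of a general $X_{2,3}$. Paemurru \cite{Pae21} constructed a second model for a general factorial sextic double solid with a $cA_n$ point, $n\geq4$. We refer to \cite{Oka23} and the survey \cite{DO25} for further examples.

The new models in \cite{CM04}, \cite{CG17} and \cite{Pae21} are isolated. On the other hand, Paemurru \cite{Pae24} showed that a $cA_n$ point which is the centre of one divisorial contraction of discrepancy at least two is the centre of uncountably many. This suggests that a single singular point could produce a continuous family of models. Our first result says that this happens for very mild singularities.

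\begin{theorem*}[see Theorem~\ref{mai:terminal}]
There is an irrational factorial complete intersection $X_{2,3}\subseteq\PP^5$, smooth outside one $A_1$ point and one $A_3$ point, that is birational to uncountably many pairwise non-isomorphic terminal $\QQ$-factorial Fano 3-folds of Picard number one.
\end{theorem*}

Irrational Fano 3-folds with infinite pliability are classical in higher degree. The double Veronese cone has a family of del Pezzo fibrations \cite{Gri04}. A cubic 3-fold is birational to a family of Fano 3-folds of degree $14$ \cite{Isk80}, and a general Fano 3-fold of degree $10$ is birational to a family of Fano 3-folds of degree $10$ \cite{DIM12}. Our example has degree $6$ and lies in a family whose general member is rigid. Its models have degree $2$.

The second result shows that rigidity gives no control on the number of models just outside the Mori category.

\begin{theorem*}[see Theorem~\ref{mai:canonical}]
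There is a birationally superrigid Fano 3-fold that is birational to uncountably many pairwise non-isomorphic $\QQ$-factorial Fano 3-folds of Picard number one, each of them canonical, and terminal outside one point.
\end{theorem*}

Table~\ref{tab:overview} lists the varieties involved.

\begin{table}[h]
\centering
\caption{The two families of birational models\label{tab:overview}}
\medskip
\begin{tabular}{lll}
\toprule
 & Theorem~\ref{mai:terminal} & Theorem~\ref{mai:canonical}\\
\midrule
$X$ & $X_{2,3}\subseteq\PP^5$ & $X_9\subseteq\PP(1^3,3,4)$\\
singularities of $X$ & $A_1$, $A_3$ & $\frac14(1,1,3)$\\
models $Z$ & $Z_{4,4}\subseteq\PP(1^3,2^3)$ & $Z_{18}\subseteq\PP(1^2,2,6,9)$\\
quotient points of $Z$ & $2\times\frac12(1,1,1)$ & $3\times\frac12(1,1,1)$, $\frac13(1,1,2)$\\
remaining singular point of $Z$ & $cAx/2$ & canonical, not terminal\\
parameter & point of a conic & point of a line\\
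\bottomrule
\end{tabular}
\end{table}

The question behind this paper is whether a birationally solid complex Fano 3-fold can have infinite pliability. We fall short of answering it. The 3-fold of Theorem~\ref{mai:terminal} is not solid (Remark~\ref{rem:not solid}), and the models of Theorem~\ref{mai:canonical} are not terminal. What the two theorems show is that finiteness of the pliability does not follow from low degree and $cA_1$ singularities, and that a finiteness theorem for solid Fano 3-folds could not extend to canonical models.

The two proofs follow one plan. We remove an irreducible anti-canonical divisor from $X$ and obtain a smooth affine hypersurface $U\subseteq\Aff^4$ with trivial class group. The equation of $U$ keeps its shape under a group of linear coordinate changes. We then compactify $U$ using weights that this group does not respect, which gives one model for each choice of coordinates. In Theorem~\ref{mai:terminal}, an unprojection is needed to make the compactification terminal. This use of weights and unprojection to find models follows \cite{CM04} and \cite{Pae21}.

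\subsection*{Organization of the paper}

Section~\ref{sec:pre} collects the known results that we use. In Section~\ref{sec:con}, we construct the complete intersections $X_{2,3}$ and determine their singularities and class groups. In Section~\ref{sec:mod}, we construct their models and prove Theorem~\ref{mai:terminal}. Section~\ref{sec:can} contains the proof of Theorem~\ref{mai:canonical}.

\section{Preliminaries}\label{sec:pre}

We write $\VV(I)$ for the zero locus of $I$. If $x$ is a variable on a weighted projective space, then $P_x$ is the point where all the other variables vanish. A property holds for \emph{general} parameters if it holds outside a proper closed subset, and for \emph{very general} parameters if it holds outside countably many such subsets.

\subsection{Fano 3-folds}

\begin{definition}
A \textbf{Fano 3-fold} is a normal projective 3-fold $X$ such that $-K_X$ is $\QQ$-Cartier and ample. It is a \textbf{Mori fibre space} over a point if it is terminal and $\QQ$-factorial of Picard number one. Such an $X$ is \textbf{birationally superrigid} if every birational map from $X$ to the total space of a Mori fibre space is an isomorphism.
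\end{definition}

Two Mori fibre spaces over a point are square equivalent exactly when they are isomorphic. So a lower bound on the number of isomorphism classes of these models is a lower bound on the pliability.

\begin{lemma}\label{lem:wci}
Let $Z\subseteq\PP(w_0,\ldots,w_n)$ be a 3-dimensional complete intersection of multidegree $(d_1,\ldots,d_k)$ with $\sum w_i-\sum d_j=1$. Suppose that, apart from finitely many points, $Z$ is quasismooth and the $\CC^*$-stabilisers are trivial. Then $Z$ is a Fano 3-fold with $\mathcal O_Z(-K_Z)\cong\mathcal O_Z(1)$, and its homogeneous coordinate ring is its anti-canonical ring.
\end{lemma}

\begin{proof}
The affine cone over $Z$ is a connected complete intersection that is smooth in codimension one. Hence it is normal and irreducible. Outside a subset of codimension three it is a $\CC^*$-torsor over a smooth open subset of $Z$. So its coordinate ring is $\bigoplus_m H^0(Z,\mathcal O_Z(m))$, and adjunction gives the canonical class.
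\end{proof}

For irrationality we use the following theorem.

\begin{theorem}[{\cite{dFF13}}]\label{thm:dFF}
In a family of complex projective 3-folds, the locus of rational fibres is a countable union of closed subsets of the locus of rationally connected fibres.
\end{theorem}

\subsection{Singularities}

A 3-fold \textbf{$A_n$ point} is analytically $\VV(x_1^2+x_2^2+x_3^2+x_4^{n+1})$. It is an isolated $cA_1$ singularity, hence terminal. The quotient points $\frac1r(1,1,r-1)$ are terminal too. We need one more entry of the classification.

\begin{proposition}[{\cite[Section~6]{Rei87}, \cite[Section~6]{KSB88}}]\label{pro:cAx}
Let $h\in(x_3,x_4)^4\subseteq\CC\{x_3,x_4\}$ be even, and suppose that $\VV(x_1^2+x_2^2+h)$ has an isolated singularity. Then its quotient by the action $\frac12(0,1,1,1)$ is terminal. It is called a $cAx/2$ point.
\end{proposition}

\begin{lemma}\label{lem:canonical}
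Give the variables $x_1,\ldots,x_4$ positive weights. Let $F$ be a polynomial whose part $F_d$ of lowest weight $d$ has an isolated singularity at the origin. If $d$ is less than the sum of the weights, then $\VV(F)$ is canonical at the origin.
\end{lemma}

\begin{proof}
The singularity of $\VV(F_d)$ is rational by \cite{Fle81}. Rescaling the variables exhibits $\VV(F)$ as every non-special fibre of a one-parameter deformation of $\VV(F_d)$. So $\VV(F)$ has a rational singularity at the origin by \cite{Elk78}. Rational Gorenstein singularities are canonical \cite[Corollary~5.24]{KM98}.
\end{proof}

\subsection{Class groups}

\begin{lemma}\label{lem:boundary}
Let $Z$ be a normal projective variety and $N\subseteq Z$ a $\QQ$-Cartier prime divisor with $\Cl(Z\setminus N)=0$. Then $N$ generates $\Cl(Z)$. In particular, $Z$ is $\QQ$-factorial of Picard number one.
\end{lemma}

\begin{proof}
This follows from the exact sequence $\mathbb ZN\to\Cl(Z)\to\Cl(Z\setminus N)\to0$.
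\end{proof}

\begin{lemma}\label{lem:RS}
Let $V$ be a finite-dimensional space of polynomials on $\Aff^4$ containing $1$ and the four coordinates. For a general $F\in V$, the hypersurface $U=\VV(F)\subseteq\Aff^4$ is smooth and irreducible, and $\Cl(U)=0$.
\end{lemma}

\begin{proof}
The space $V$ embeds $\Aff^4$ in a projective space. Let $W$ be the normalization of the closure of the image. Then $\Aff^4$ is open in $W$, and $V$ defines an ample base point free linear system on $W$. Let $D$ be a general member, so that $U=D\cap\Aff^4$. By Bertini's theorem, $U$ is smooth and irreducible.

By \cite[Theorem~1]{RS06}, restriction from a normal projective variety of dimension at least four to a general member of an ample base point free system is an isomorphism on class groups. The group $\Cl(W)$ is generated by divisors in $W\setminus\Aff^4$. Hence $\Cl(D)$ is generated by divisors in $D\setminus U$.
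\end{proof}

\section{Constructing complete intersections with an $A_3$ singularity}\label{sec:con}

\begin{notation}\label{not:X}
Fix a quadratic form $q\in\CC[x,y,z]$ such that the conic $C=\VV(q)\subseteq\PP^2$ is smooth and meets the line $\Lambda=\VV(x)$ in two points. Let $f,g\in\CC[x,y,z,l]$ be homogeneous of degrees $2$ and $3$. Define
\begin{equation}\label{eqn:X}
X\colon\ \VV(vl+q,\ \ vq+s^2x+sf+g)\subseteq\PP^5
\end{equation}
with variables $x,y,z,l,s,v$. A bar over a polynomial means that we set $l=0$. Put
\[
\Delta=\bar f^{\,2}-4x\bar g,\qquad T=X\cap\VV(l),\qquad U=X\setminus T.
\]
Setting $l=1$ and $v=-q$, we find
\begin{equation}\label{eqn:U}
U\cong\VV(s^2x+sf+g-q^2)\subseteq\Aff^4 .
\end{equation}
\end{notation}

\begin{definition}\label{def:general}
We use the following generality conditions on $f$ and $g$:
\begin{enumerate}
\item[(1)] $U$ is smooth and irreducible, and $\Cl(U)=0$,
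\item[(2)] $\Delta$ has eight distinct zeros on $C$,
\item[(3)] $q\bar f$ has four distinct zeros on $\Lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}
The conditions of Definition~\ref{def:general} hold for general $f$ and $g$.
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:RS} to the space of polynomials $\mu s^2x+sf+g-\lambda q^2$ with $l=1$. Rescaling the equation and the variable $s$ gives $\lambda=\mu=1$. Condition (3) is clearly general. If it holds, then $\bar f^{\,2}$ and the multiples of $x$ span a base point free system on $C$, and Bertini's theorem gives (2).
\end{proof}

\subsection{Singularities and factoriality}

\begin{proposition}\label{pro:X}
Under Definition~\ref{def:general}, $X$ is a factorial Fano 3-fold of Picard number one. It has an $A_1$ point at $P_s$, an $A_3$ point at $P_v$, and no other singularities.
\end{proposition}

\begin{proof}
The scheme $T$ is the cone with vertex $P_v$ over
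\[
\Gamma=\VV(q,\ s^2x+s\bar f+\bar g)\subseteq\PP^3 .
\]
Consider the projection $\Gamma\setminus\{P_s\}\to C$. Over the points with $x=0$, we have $\bar f\neq0$ by (3), so the projection is \'etale there. Over the other points, the second equation reads $(2xs+\bar f)^2=\Delta$. By (2), it follows that $\Gamma$ is an integral curve, smooth outside $P_s$.

Hence $T$ is an integral surface, smooth outside the line $L=\VV(x,y,z,l)$. Every component of $X$ has dimension at least three and therefore meets $U$. So $X$ is an integral 3-dimensional complete intersection. As $U$ is smooth and $T$ is a Cartier divisor, $X$ is smooth outside $L$. Along $L$, the differentials of the two equations are $v\,dl$ and $s^2\,dx$. So only $P_s$ and $P_v$ are singular.

At $P_s$, the second equation expresses $x$ as a power series of multiplicity at least two in $y,z,l,v$. The first equation then has quadratic part $vl+q(0,y,z)$, of rank four. So $P_s$ is an $A_1$ point.

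At $P_v$, substitute $l=-q$ into the second equation and give $s,x,y,z$ the weights $1,2,2,2$. The part of lowest weight is $q+s^2x$. Completing the square turns it into $q+\kappa s^4$, where $\kappa\neq0$ because $\Lambda$ is not tangent to $C$. So $P_v$ is an $A_3$ point.

By adjunction $-K_X\sim T$, and by Lemma~\ref{lem:boundary} the Cartier divisor $T$ generates $\Cl(X)$.
\end{proof}

\subsection{Irrationality}

\begin{proposition}\label{pro:irrational}
For very general $f$ and $g$, the variety $X$ is not rational.
\end{proposition}

\begin{proof}
Consider the family
\[
X_{\lambda,f,g}\colon\ \VV(vl+q,\ \ \lambda vq+s^2x+sf+g)\subseteq\PP^5
\]
over the open set of parameters where the fibre is an integral 3-fold. For $\lambda\neq0$, dividing by $\lambda$ and rescaling $s$ brings the fibre to the form \eqref{eqn:X}.

For general $f$ and $g$, the cubic $\VV(s^2x+sf+g)\subseteq\PP^4$ is smooth. Indeed, it is smooth at $P_s$, which is the only base point of these cubics. The fibre $X_{0,f,g}$ is isomorphic to this cubic where $l\neq0$, and it meets $\VV(l)$ in the surface $T$. So it is an integral, rationally connected 3-fold, and it is irrational by \cite{CG72}.

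By Theorem~\ref{thm:dFF}, either a very general $X$ is irrational, or every $X$ satisfying Definition~\ref{def:general} is rational. In the second case the rational fibres of our family contain a dense open set of parameters. Then Theorem~\ref{thm:dFF} makes $X_{0,f,g}$ rational, a contradiction.
\end{proof}

\section{Birational models of the complete intersections}\label{sec:mod}

Throughout this section, $X$ is as in Notation~\ref{not:X} and satisfies Definition~\ref{def:general}. Let $C^\circ\subseteq C$ be the complement of the ten zeros of $x\Delta$.

\begin{maintheorem}\label{mai:terminal}
For every point $P\in C^\circ$, there is a complete intersection $Z_P\subseteq\PP(1,1,1,2,2,2)$ of bidegree $(4,4)$ such that the following hold:
\begin{enumerate}
\item[(a)] $Z_P$ contains $U$ as a dense open subset, and so is birational to $X$.
\item[(b)] $Z_P$ is a Mori fibre space over a point. Its singularities are two $\frac12(1,1,1)$ points and one $cAx/2$ point.
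\item[(c)] There are at most eight points $P'\in C^\circ$ with $Z_{P'}\cong Z_P$.
\end{enumerate}
In particular, the factorial Fano 3-fold $X$, whose only singularities are an $A_1$ point and an $A_3$ point, has uncountable pliability. A very general such $X$ is irrational.
\end{maintheorem}

\subsection{The models}

\begin{construction}\label{con:Z}
Let $P\in C^\circ$. We keep the variable $x$, and we replace $y$ and $z$ by two independent linear forms on $\PP^2$ vanishing at $P$, such that $\VV(y)$ is the tangent line to $C$ at $P$. After rescaling $y$, we have
\[
q=xy+r(y,z),\qquad f=a_0x^2+a_1x+a_2,\qquad g=b_0x^3+b_1x^2+b_2x+b_3,
\]
where $r$ is a quadratic form and $a_i,b_i\in\CC[y,z,l]$ are homogeneous of degree $i$. We note three facts:
\begin{equation}\label{eqn:facts}
y\nmid r,\qquad a_0^2-4b_0\neq0,\qquad r\text{ and }\bar a_2\text{ are coprime}.
\end{equation}
The first holds because $C$ is smooth, and the second says that $\Delta(P)\neq0$. The third follows from condition (3), since $r$ and $\bar a_2$ are the restrictions of $q$ and $\bar f$ to $\Lambda$.

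Define $Z_P\colon\VV(F_1,F_2)\subseteq\PP(1,1,1,2,2,2)$ with variables $l,y,z,\sigma,\xi,\eta$, where
\begin{align*}
F_1&=\sigma^2+a_0\sigma\xi+b_0\xi^2-\xi y^2+l(a_1\sigma+b_1\xi-2yr)+l^2(b_2-\eta),\\
F_2&=\xi\eta+a_2\sigma+lb_3-r^2 .
\end{align*}
Put $N=Z_P\cap\VV(l)$.
\end{construction}

\begin{lemma}\label{lem:open}
The open set $Z_P\setminus N$ is isomorphic to $U$, and $N$ is an integral surface.
\end{lemma}

\begin{proof}
Set $l=1$, $\sigma=s$ and $\xi=x$. The equation $F_1=0$ becomes
\[
\eta=s^2+a_0sx+b_0x^2-xy^2+a_1s+b_1x-2yr+b_2 .
\]
Substituting this into $F_2$ gives
\[
s^2x+s(a_0x^2+a_1x+a_2)+(b_0x^3+b_1x^2+b_2x+b_3)-(xy+r)^2,
\]
which is the equation in \eqref{eqn:U}.

The scheme $N$ is given by
\[
\bar F_1=\sigma^2+a_0\sigma\xi+b_0\xi^2-\xi y^2,\qquad \bar F_2=\xi\eta+\bar a_2\sigma-r^2 .
\]
The locus $\xi=0$ in $N$ is the curve $\VV(l,\xi,\sigma,r)$, so it contains no component of $N$. Where $\xi\neq0$, the second equation eliminates $\eta$. The polynomial $\bar F_1$ is irreducible, since its discriminant in $\sigma$ is $\xi\bigl((a_0^2-4b_0)\xi+4y^2\bigr)$, which is not a square. So $N$ is an irreducible and generically reduced complete intersection surface, hence integral.
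\end{proof}

In particular, $Z_P$ is a 3-dimensional complete intersection and $U$ is dense in it.

\subsection{Singularities of the models}

\begin{proposition}\label{pro:Z}
The variety $Z_P$ is quasismooth exactly outside $P_\eta$. Its singularities are two $\frac12(1,1,1)$ points and a $cAx/2$ point at $P_\eta$. It is a Mori fibre space over a point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:open} and condition (1), it suffices to look at points with $l=0$. At such a point,
\[
\frac{\partial F_1}{\partial y}=-2\xi y,\qquad
\frac{\partial F_1}{\partial\sigma}=2\sigma+a_0\xi,\qquad
\frac{\partial F_1}{\partial\xi}=a_0\sigma+2b_0\xi-y^2,\qquad
\frac{\partial F_1}{\partial\eta}=0,
\]
while $\partial F_2/\partial\sigma=\bar a_2$ and $\partial F_2/\partial\eta=\xi$.

Suppose that $\xi\neq0$. The derivatives in $\eta$ show that the Jacobian matrix has rank two unless $dF_1=0$. If $dF_1=0$, then $y=0$ and $2\sigma+a_0\xi=a_0\sigma+2b_0\xi=0$. This gives $a_0^2=4b_0$, contradicting \eqref{eqn:facts}.

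Suppose that $\xi=0$. Then $\sigma=r=0$. If $(y,z)\neq(0,0)$, then $y\neq0$ and $\bar a_2\neq0$ by \eqref{eqn:facts}. The minor of the Jacobian matrix for the variables $\sigma,\xi$ is then $y^2\bar a_2\neq0$. If $y=z=0$, then the point is $P_\eta$, where $dF_1=0$. This proves the first claim.

The stabilisers are non-trivial only on the plane $\VV(l,y,z)$. There the equations become
\[
\sigma^2+a_0\sigma\xi+b_0\xi^2=\xi\eta=0 .
\]
The solutions are $P_\eta$ and two points with $\xi=1$ and $\eta=0$. At each of these two points, the equations eliminate $\sigma$ and $\eta$ equivariantly. The local coordinates that remain are $l,y,z$, so the point has type $\frac12(1,1,1)$.

Near $P_\eta$, set $\eta=1$. The equation $F_2=0$ gives $\xi=r^2-a_2\sigma-lb_3$. After this substitution,
\[
F_1=\sigma^2-l^2+(\text{terms of degree at least three in }\sigma,l,y,z).
\]
This polynomial is invariant under the action $\frac12(0,1,1,1)$ on $\sigma,l,y,z$, and by the first claim it defines an isolated singularity. The equivariant splitting lemma brings it to the form $\sigma^2-l^2+h(y,z)$. Here $h$ is even of multiplicity at least three, hence of multiplicity at least four. By Proposition~\ref{pro:cAx}, $P_\eta$ is a terminal $cAx/2$ point.

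Finally, $Z_P$ is Fano by Lemma~\ref{lem:wci}. It is $\QQ$-factorial of Picard number one by Lemmas~\ref{lem:boundary} and~\ref{lem:open}, because $\Cl(U)=0$.
\end{proof}

\subsection{Isomorphisms between the models}

For $P\in C$, let $\tau(P)\in\Lambda$ be the point where the tangent line to $C$ at $P$ meets $\Lambda$. We show that $Z_P$ remembers $\tau(P)$ together with the four points of condition (3).

\begin{proposition}\label{pro:iso}
Let $P,P'\in C^\circ$ and suppose that $Z_P\cong Z_{P'}$. Then there is an automorphism of $\Lambda$ that preserves each of the pairs $\Lambda\cap\VV(q)$ and $\Lambda\cap\VV(\bar f)$ and takes $\tau(P')$ to $\tau(P)$.
\end{proposition}

\begin{proof}
We mark the polynomials attached to $P'$ with a prime. Let $S=\CC[l,y,z,\sigma,\xi,\eta]$. By Lemma~\ref{lem:wci}, an isomorphism of the two varieties induces a graded isomorphism
\[
S/(F_1,F_2)\to S/(F_1',F_2').
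\]
The generators have degree at most two and the relations have degree four. So this isomorphism lifts to a graded automorphism $\Phi$ of $S$ that takes the span of $F_1,F_2$ to the span of $F_1',F_2'$.

By Proposition~\ref{pro:Z}, $\Phi$ fixes the point $P_\eta$. Therefore $\eta$ does not appear in $\Phi(\sigma)$ or $\Phi(\xi)$, and it appears in $\Phi(\eta)$ with a coefficient $\lambda\neq0$. Up to a scalar, $F_1$ is the only element in the span of $F_1,F_2$ whose differential vanishes at $P_\eta$, and similarly for $F_1'$. Hence
\begin{equation}\label{eqn:Phi}
\Phi(F_1)=\alpha F_1',\qquad \Phi(F_2)=\beta F_1'+\gamma F_2',\qquad \alpha\gamma\neq0 .
\end{equation}
Comparing the coefficients of $\eta$ in \eqref{eqn:Phi} gives
\[
\lambda\,\Phi(l)^2=\alpha l^2,\qquad \lambda\,\Phi(\xi)=\gamma\xi-\beta l^2 .
\]
So $\Phi$ preserves the ideals $(l)$ and $(l,\xi)$. Let $\varphi$ be the linear automorphism of $\CC[y,z]$ that $\Phi$ induces modulo $l$.

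Modulo $(l,\xi)$, we have $F_1\equiv\sigma^2$ and $F_2\equiv\bar a_2\sigma-r^2$. The first equation of \eqref{eqn:Phi} shows that $\Phi(\sigma)\equiv\mu\sigma$ for some $\mu\neq0$. The second becomes
\[
\mu\,\varphi(\bar a_2)\,\sigma-\varphi(r)^2=\beta\sigma^2+\gamma\,(\bar a_2'\sigma-r'^{\,2}).
\]
So $\varphi(\bar a_2)$ is proportional to $\bar a_2'$, and $\varphi(r)$ is proportional to $r'$.

Modulo $l$, we now know that $\Phi(\xi)$ is a non-zero multiple of $\xi$ and that $\Phi(\sigma)$ is a linear form in $\sigma$ and $\xi$. The only term of $\bar F_1$ that involves $y$ or $z$ is $-\xi y^2$. So the first equation of \eqref{eqn:Phi} shows that $\varphi(y)$ is proportional to $y$.

For each of $P$ and $P'$, the variables $y,z$ of Construction~\ref{con:Z} restrict to homogeneous coordinates on $\Lambda$. In the coordinates for $P$, the forms $r$, $\bar a_2$ and $y$ cut out $\Lambda\cap\VV(q)$, $\Lambda\cap\VV(\bar f)$ and $\tau(P)$, and likewise for $P'$. So $\varphi$ defines the required automorphism.
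\end{proof}

\begin{proof}[Proof of Theorem~\ref{mai:terminal}]
Part (a) is Lemma~\ref{lem:open} and part (b) is Proposition~\ref{pro:Z}.

The automorphisms of $\Lambda$ that preserve each of two disjoint pairs of points act faithfully on these four points, so there are at most four of them. A point of $\Lambda$ lies on at most two tangent lines to $C$. Part (c) now follows from Proposition~\ref{pro:iso}.

Since $C^\circ$ is uncountable, the varieties $Z_P$ fall into uncountably many isomorphism classes. The remaining statements on $X$ are Propositions~\ref{pro:X} and~\ref{pro:irrational}.
\end{proof}

\begin{remark}
Here is the origin of Construction~\ref{con:Z}; nothing in this remark is used in the proofs. The tangent cone of $X$ at the $A_3$ point is $\VV(q)$, and each point of $C$ determines a weighted blowup of this point with weights $(1,3,2,1)$ and discrepancy two, as in \cite{Pae24}. The divisor $N$ was modelled on the exceptional divisor of this blowup: along $N$, the functions $s/v$, $x/v$, $y/v$, $z/v$ have orders $1,1,2,2$.

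These orders suggest homogenizing \eqref{eqn:U} with $s$ and $x$ of weight two. The result is a sextic hypersurface in $\PP(1,1,1,2,2)$ with equation $\xi A+l^2B$, where $A=F_1+l^2\eta$ and $B=F_2-\xi\eta$. It contains the surface $\VV(l,\xi)$ and is singular along the line $\VV(l,\xi,\sigma)$. Adjoining the unprojection variable $\eta=A/l^2=-B/\xi$ contracts this surface and gives $Z_P$.
\end{remark}

\begin{remark}\label{rem:not solid}
The variety $X$ is not birationally solid. By \eqref{eqn:U}, a general fibre of $x\colon U\to\Aff^1$ is a double cover of the $(y,z)$-plane branched along $f^2-4x(g-q^2)$. This polynomial has degree at most four in $y$ and $z$, so the fibre is uniruled. The Minimal Model Program over $\PP^1$ then ends with a Mori fibre space over a base of positive dimension.
\end{remark}

\section{Canonical models of a superrigid Fano 3-fold}\label{sec:can}

In this section we use new notation. Let $g,h\in\CC[x,y,z]$ be general homogeneous polynomials of degrees $6$ and $9$, and define
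\[
X\colon\ \VV(-zw^2+p^3+gp+h)\subseteq\PP(1,1,1,3,4)
\]
with variables $x,y,z,p,w$. By Bertini's theorem, both $X$ and the curve
\begin{equation}\label{eqn:curve}
\VV\bigl(p^3+g(x,y,0)\,p+h(x,y,0)\bigr)\subseteq\PP(1,1,3)
\end{equation}
are quasismooth. The variety $X$ belongs to one of the 95 families of \cite{CPR00}. Its class group is generated by $H=-K_X$, and $H^3=\frac34$. Its only singularity is $P_w$, of type $\frac14(1,1,3)$ with local coordinates $x,y,p$.

Let $I\subseteq\CC$ be the cofinite set of those $t$ for which $p^3+g(1,t,0)\,p+h(1,t,0)$ has three distinct roots. For $t\in I$, define
\[
Z_t\colon\ \VV\bigl(-w^2+p^3+g(x,\,tx+us,\,u^2)\,p+h(x,\,tx+us,\,u^2)\bigr)\subseteq\PP(1,1,2,6,9)
\]
with variables $u,s,x,p,w$.

\begin{maintheorem}\label{mai:canonical}
The Fano 3-fold $X$ is birationally superrigid. For every $t\in I$, the following hold:
\begin{enumerate}
\item[(a)] $Z_t$ is a $\QQ$-factorial Fano 3-fold of Picard number one, birational to $X$.
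\item[(b)] $Z_t$ has an isolated canonical singularity at $P_s$, and terminal singularities elsewhere.
\item[(c)] There are only finitely many $t'\in I$ with $Z_{t'}\cong Z_t$.
\end{enumerate}
\end{maintheorem}

\subsection{Superrigidity}

The rigidity of $X$ is a case of \cite{CP17}. We need superrigidity, which follows from the standard method of \cite{CPR00}. We include the short argument.

\begin{proposition}\label{pro:superrigid}
The variety $X$ is birationally superrigid, and $\operatorname{Bir}(X)$ is finite.
\end{proposition}

\begin{proof}
By the Noether--Fano inequality (see \cite{Cor00}), it suffices to show that $(X,\frac1n\mathcal M)$ is canonical for every mobile linear system $\mathcal M\subseteq|nH|$. Suppose not. Let $M_1,M_2\in\mathcal M$ be general, so that $H\cdot M_1\cdot M_2=\frac34n^2$.

A curve in the smooth locus has degree at least one. If it were a non-canonical centre, it would appear in $M_1\cdot M_2$ with multiplicity greater than $n^2$, which is impossible.

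At a smooth point $Q$, one of $x,y,z$ is non-zero. So $Q$ is an isolated base point of the system of members of $|4H|$ passing through $Q$. Intersecting with a general such member gives $\operatorname{mult}_Q(M_1\cdot M_2)\leq3n^2$. At a smooth non-canonical centre this multiplicity exceeds $4n^2$ (see \cite{Cor00}). So $Q$ is not a centre.

Hence some non-canonical centre contains $P_w$. Let $E$ be the exceptional divisor of the Kawamata blowup of $P_w$, which has weights $\frac14(1,1,3)$ for $x,y,p$. By \cite{Kaw96}, the strict transform of $\mathcal M$ has class $nH-mE$ with $m>n/4$.

For each point $[1,y_0,p_0]$ of the curve \eqref{eqn:curve}, the points $[\tau,\,y_0\tau,\,0,\,p_0\tau^3,\,w]$ form a curve $R\subseteq X$. It meets $\VV(x)$ only at $P_w$, and its strict transform $\tilde R$ meets $E\cong\PP(1,1,3)$ at $[1,y_0,p_0]$. So $\tilde R$ is disjoint from the strict transform of $\VV(x)$, whose class is $H-\frac14E$. It follows that
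\[
(nH-mE)\cdot\tilde R=(n-4m)\,H\cdot R<0 .
\]
There are infinitely many such curves, which contradicts the mobility of $\mathcal M$.

Thus $X$ is superrigid and $\operatorname{Bir}(X)=\operatorname{Aut}(X)$ is a linear algebraic group. If it were infinite, it would contain $\mathbb G_a$ or $\mathbb G_m$. Then $X$ would be ruled, contradicting superrigidity.
\end{proof}

\subsection{The models}

\begin{proof}[Proof of Theorem~\ref{mai:canonical}]
Superrigidity is Proposition~\ref{pro:superrigid}. Let $U=X\setminus\VV(z)$. It is smooth, and $\Cl(U)=0$ because the divisor $\VV(z)$ generates $\Cl(X)$. Let $N_t=Z_t\cap\VV(u)$. Setting $u=z=1$ and $y=tx+s$ identifies $Z_t\setminus N_t$ with $U$. The surface $N_t$ has the irreducible equation
\[
w^2=p^3+g(1,t,0)\,x^6p+h(1,t,0)\,x^9 .
\]
Since $t\in I$, the affine hypersurface with this equation is singular only where $x=p=w=0$. So $Z_t$ is quasismooth outside $P_s$.

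The points of $Z_t$ with non-trivial stabiliser lie on $\VV(u,s)$. There are three with $w=0$. These have local coordinates $u,s,w$ and type $\frac12(1,1,1)$. There is one with $x=0$, which has local coordinates $u,s,x$ and type $\frac13(1,1,2)$. Lemmas~\ref{lem:wci} and~\ref{lem:boundary} now give (a).

Near $P_s$, set $s=1$ and give $u,x,p,w$ the weights $2,2,6,9$. The part of the equation of lowest weight is
\[
-w^2+p^3+g(x,\,tx+u,\,0)\,p+h(x,\,tx+u,\,0).
\]
It has an isolated singularity because the curve \eqref{eqn:curve} is quasismooth. Its weight is $18$, and the weights of the variables add up to $19$. So $P_s$ is canonical by Lemma~\ref{lem:canonical}, which proves (b). The point $P_s$ is not terminal. Otherwise $Z_t$ would be a Mori fibre space of degree $\frac16$ birational to the superrigid variety $X$ of degree $\frac34$.

The anti-canonical system of $Z_t$ is the pencil spanned by $u$ and $s$. So $N_t$ is the only anti-canonical divisor through the only non-terminal point. Therefore an isomorphism $Z_t\to Z_{t'}$ takes $N_t$ to $N_{t'}$. It thus defines an element of $\operatorname{Bir}(X)$ that takes the divisorial valuation $\operatorname{ord}_{N_t}$ to $\operatorname{ord}_{N_{t'}}$. These valuations are pairwise distinct: the function $y-tx$ on $U$ has a simple pole along $N_t$ and a double pole along $N_{t'}$ for $t'\neq t$. As $\operatorname{Bir}(X)$ is finite, (c) follows.
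\end{proof}

\end{document}
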